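\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{question}{Question}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{mainthmcont}{Main Theorem (cont.)}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\HH}{\mathbb H}\newcommand{\Sph}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}\newcommand{\OP}{\mathbb{OP}}
\newcommand{\rx}{\mathsf r}\newcommand{\cx}{\mathsf c}
\newcommand{\rKO}{\widetilde{KO}}\newcommand{\Nor}{\mathcal N}
\DeclareMathOperator{\rank}{rank}\DeclareMathOperator{\diag}{diag}
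\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Ind}{Ind}

\title{The stable converse soul question for locally homogeneous and
cohomogeneity one manifolds of positive curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For a real vector bundle $E$ over a closed manifold, the stable converse soul
question asks for a complete metric of non-negative sectional curvature on
$E\times\R^k$, for some $k$. González-Álvaro and Zibrowius found such metrics
over all simply connected positively curved homogeneous spaces other than the
Berger space $B^{13}$. We remove both the exception and the hypothesis on the
fundamental group: the answer is positive over every closed locally homogeneous
manifold of positive curvature. It is also positive over all simply connected
positively curved manifolds of cohomogeneity one, over the positively curved
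Eschenburg and Bazaikin spaces, and over every closed manifold homotopy
equivalent to one of these. Over $B^{13}$, every real vector bundle turns out to
be stably homogeneous, which corrects a statement in the literature.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

By the Soul Theorem of Cheeger and Gromoll \cite{CG}, a complete open manifold
of non-negative sectional curvature is diffeomorphic to a vector bundle over a
closed non-negatively curved manifold. It is not known which bundles arise in
this way. Obstructions have been found only over bases with infinite fundamental
group \cite{OW,BK}. Constructions covering all bundles of a given rank are
scarce; see \cite{GZ00,GZ11} and the recent preprint \cite{Shen}. We study the
stable form of the problem, as formulated in \cite{GAZ}.

\begin{question}[Stable Converse Soul Question, SCSQ]
Given a real vector bundle $E$ over a closed manifold $M$, does $E\times\R^k$
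carry a complete metric of non-negative sectional curvature for some $k\ge0$?
\end{question}

We say that the SCSQ has a \emph{positive answer over $M$} if this holds for
every $E$. Rigas proved it for spheres \cite{Rig}, and González-Álvaro for all
compact rank one symmetric spaces (CROSSes) \cite{Gon}. The closest earlier work
is that of González-Álvaro and Zibrowius \cite{GAZ}. They treat every simply
connected positively curved homogeneous space except $B^{13}$, and all manifolds
tangentially homotopy equivalent to these. They later added the
seven-dimensional Eschenburg spaces \cite{GAZopen}. For certain further
homogeneous and cohomogeneity one manifolds, Amann, González-Álvaro and Zibrowius
\cite{AGZ} obtained metrics on complex bundles, or on some Whitney multiple of a
given real bundle. We prove the following.

\begin{mainthm}
The SCSQ has a positive answer over each of the following closed manifolds:
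\begin{enumerate}
\item[(a)] locally homogeneous manifolds of positive sectional curvature, with
arbitrary fundamental group;
\item[(b)] simply connected manifolds of positive sectional curvature with an
isometric action of cohomogeneity one;
\item[(c)] the positively curved Eschenburg spaces of dimensions six and seven,
and the positively curved Bazaikin spaces.
\end{enumerate}
\end{mainthm}

Part (a) includes $B^{13}$, all spherical space forms, and all Riemannian
quotients of the Wallach, Berger and Aloff--Wallach spaces. The
seven-dimensional case of (c) is \cite[Theorem~C]{GAZopen} and is listed for
completeness. The hypothesis on tangent bundles in \cite{GAZ} can also be
dropped.

\begin{mainthmcont}
The same holds over every closed manifold that is homotopy equivalent to a
manifold in (a), (b) or (c).
\end{mainthmcont}

\begin{example}
The theorem applies to every smooth homotopy $\CP^n$, whatever its Pontryagin
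classes, and to every closed manifold homotopy equivalent to a lens space.
\end{example}

\begin{rem}
Let $M$ be as in the Main Theorem, with $H^{4i}(M;\Q)=0$ for all $i>0$. Then
there are only finitely many stable classes of bundles over $M$, and a bundle of
rank greater than $\dim M$ is determined by its rank and stable class. Hence
\emph{every} bundle of sufficiently large rank over $M$ is non-negatively
curved. This applies, for instance, to all odd-dimensional spherical space forms.
\end{rem}

We do not settle the SCSQ over an arbitrary positively curved manifold, since
our constructions need symmetry. Nor do we bound $k$ independently of $E$ in
general.

\subsubsection*{Outline of the proof and related results}

As in \cite{Gon,GAZ}, we show by K-theory that every bundle is stably isomorphic
to one that is already known to be non-negatively curved. Part (a) follows from
a more precise statement.

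\begin{thm}\label{thm:lochom}
Let $M$ be a closed locally homogeneous manifold of positive sectional
curvature. Then $M$ is diffeomorphic to the quotient of a compact Lie group $G$,
with a biinvariant metric, by a free isometric action of a compact Lie group
$L$, in such a way that every real vector bundle over $M$ is stably isomorphic
to $G\times_LV$ for some representation $V$ of $L$.
\end{thm}

We prove this one prime at a time. A transfer argument replaces $\pi_1(M)$ by a
Sylow subgroup. At odd primes complex K-theory suffices, and we extend the use
of Hodgkin's spectral sequence in \cite{GAZ} to finite quotients. At the prime
two we determine which $2$-groups can act freely. No classification of the
quotients themselves is needed.

Parts (b) and (c) involve a further difficulty, identified by DeVito and
González-Álvaro \cite{DG}: bundles associated with a biquotient need not have
inverses of the same kind. They show that this happens for the six-dimensional
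Eschenburg space. For that space, and for the seven-dimensional manifolds in
(b), we use the cohomogeneity one metrics of Grove and Ziller.

\subsubsection*{The Berger space $B^{13}$}

\begin{thm}\label{thm:baz}
Over a positively curved Bazaikin space, every real vector bundle is stably
isomorphic to a bundle associated with the standard biquotient presentation. In
particular, for $B^{13}=SU(5)/H$ with $H=Sp(2)\cdot S^1$, the map
$\alpha_O\colon RO(H)\to KO(B^{13})$ is surjective, and every real vector bundle
over $B^{13}$ is stably homogeneous.
\end{thm}

This contradicts \cite[Theorem~1.12]{GAZ}, according to which the image of
$\alpha_O$ has index two. The missing coset is represented by the bundle
associated with the five-dimensional representation of $Sp(2)$.
Remark~\ref{rem:error} locates the faulty step in \cite{GAZ}. The results that
we quote from that paper do not depend on it. We cite them by their numbers in
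the arXiv version.

\section{K-theory}

Manifolds are connected, and $M$ is closed. We write $\rx$ and $\cx$ for
realification and complexification. A homomorphism is \emph{surjective at $p$}
if it becomes surjective after tensoring with $\Z_{(p)}$.

\subsection{Stable classes and the skeletal filtration}

The first lemma is implicit in \cite[\S2]{DG}.

\begin{lem}\label{lem:monoid}
Let $\mathcal S$ be a family of real vector bundles over $M$ that contains the
trivial bundles, is closed under sums, and generates $KO(M)$ as a group. Suppose
that for each $E\in\mathcal S$ there is $E'\in\mathcal S$ such that the stable
class of $E\oplus E'$ has finite order. Then every real vector bundle over $M$
is stably isomorphic to a member of $\mathcal S$.
\end{lem}

\begin{proof}
If $m\geq1$ kills the stable class of $E\oplus E'$, then $(m-1)E\oplus mE'$ is a
stable inverse of $E$. So the stable classes of members of $\mathcal S$ form a
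subgroup of $\rKO(M)$, and they generate.
\end{proof}

Let $F^p\subset KO(M)$ be the kernel of restriction to the $(p-1)$-skeleton. We
use the following standard facts about the Atiyah--Hirzebruch spectral sequences
(see \cite[\S2.4]{GAZ}).
\begin{itemize}
\item $F^p/F^{p+1}$ is a subquotient of $H^p(M;KO^{-p}(pt))$. The coefficient
group is $\Z$ for $p\equiv0,4$, is $\Z_2$ for $p\equiv1,2$, and vanishes for the
other residues modulo eight. All differentials have torsion image.
\item $F^2$ is the kernel of $w_1$ on $F^1=\rKO(M)$, and $F^3=F^4$ is the kernel
of $w_2$ on $F^2$.
\item If $\Lambda$ is a complex line bundle, then $(\Lambda-1)^i$ has filtration
$2i$ in $K(M)$ and represents $c_1(\Lambda)^i$.
\item On the terms $E_2^{p,-p}$, realification is reduction modulo two for
$p\equiv2$, an isomorphism for $p\equiv4$, and multiplication by two for
$p\equiv0$ modulo eight.
\end{itemize}

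The next lemma is a variant of \cite[Proposition~2.7]{GAZ}.

\begin{lem}\label{lem:low}
Let $M$ be orientable of dimension at most seven. Then $F^4\subset\rx K(M)$. If
moreover $M$ is simply connected and $H_2(M;\Z)$ is torsion-free, then
$\rKO(M)=\rx\widetilde K(M)$.
\end{lem}

\begin{proof}
We have $F^5=0$. Every class in $H^4(M;\Z)$ survives in the complex spectral
sequence, because the only possible target $H^7(M;\Z)$ is torsion-free. This
gives the first claim. Under the additional hypotheses, $F^1=F^2$, and each
class in $H^2(M;\Z_2)$ is the reduction of the first Chern class of a line
bundle.
\end{proof}

\subsection{Spheres and their quotients}

The two lemmas of this subsection are essentially classical. We include proofs
because we need these particular generators.

\begin{lem}\label{lem:sphere}
For $n\ge2$, the group $KO(\Sph^n)$ is generated by the bundles
$Spin(n+1)\times_{Spin(n)}W$. The nonzero element of $\rKO(\Sph^9)=\Z_2$ is
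represented by the $16$-dimensional real spin representation of $Spin(9)$.
\end{lem}

\begin{proof}
The bundle $Spin(n+1)\to\Sph^n$ has clutching function $v\mapsto ve_1$, where
$v\in\Sph^{n-1}$ and the product is taken in the Clifford algebra. Let
$W^0\oplus W^1$ be a graded Clifford module. Up to a constant isomorphism, the
bundle associated with $W^0$ is then clutched by Clifford multiplication. By
\cite[Theorem~11.5]{ABS}, the bundles so obtained from irreducible modules
generate $\rKO(\Sph^n)$. For $n=9$, such a $W^0$ is the spin representation.
\end{proof}

\begin{lem}\label{lem:linear}
Let $V$ be an orthogonal representation of a compact Lie group $N$ that acts
freely on the unit sphere $S(V)$. Then $RO(N)\to KO(S(V)/N)$ is surjective in
each of the following cases:
\begin{enumerate}
\item[(i)] $V$ lifts to $Spin(V)$, and $\dim V\equiv0\pmod4$;
\item[(ii)] $N$ is a nontrivial finite $2$-group, and $\dim V$ is even.
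\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\dim V$. The cokernel embeds in the compactly supported group
$KO^1_N(V)$, and we show that this group vanishes. Note that $KO_N^j(pt)$ is a
sum of copies of $KO^j(pt)$, $K^j(pt)$ and $KSp^j(pt)$, so it is zero for
$j\equiv1\pmod4$. In case (i), the equivariant Thom isomorphism \cite[\S6]{Ati}
gives $KO^1_N(V)\cong KO_N^{1-d}(pt)=0$.

In case (ii), $N$ is cyclic or generalized quaternion. If it is generalized
quaternion, then $V$ is quaternionic and (i) applies. If it is cyclic, then $V$
is a sum of faithful two-dimensional rotation representations. These all have
the same $w_2$, so a sum of an even number of them is spin. Thus either (i)
applies, or $V=V'\oplus\C$ with $V'$ as in (i). In the latter case
$KO_N^1(V)\cong KO_N^j(\C)$ with $j=3-d\equiv1\pmod4$, and we have an exact
sequence
\[
KO_N^{j-1}(pt)\to KO^{j-1}(S(\C)/N)\to KO_N^j(\C)\to0 .
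\]
Here $S(\C)/N$ is a circle. Its reduced group in degree $j-1$ vanishes if
$j\equiv5\pmod8$. If $j\equiv1\pmod8$, it is generated by the Möbius bundle,
which comes from the sign character of $N$. So the first map is surjective.
\end{proof}

\subsection{Projective bundles over projective planes}

\begin{lem}\label{lem:proj}
Let $B$ be $\CP^2$, $\HP^2$ or $\OP^2$, and put $2d=\dim B$. Let
$\pi\colon M\to B$ be a bundle with fibre $\RP^d$, and let $\lambda$ be a real
line bundle on $M$ that is tautological on the fibres. Then
$KO(M)=\pi^*KO(B)+\lambda\cdot\pi^*KO(B)$.
\end{lem}

\begin{proof}
The skeleta of $B$ are $B_0=pt$, $B_d=\Sph^d$ and $B_{2d}=B$. The restrictions
$KO(B)\to KO(B_j)$ are surjective, as $\rKO(\Sph^{2d-1})=0$. We claim that
\begin{equation}\label{eq:fibre}
KO^{-j}(\RP^d)=KO^{-j}(pt)+\lambda\cdot KO^{-j}(pt)\qquad(j=0,d,2d).
\end{equation}
For $j\equiv0\pmod8$, this follows from Bott periodicity and the fact that
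$\lambda-1$ generates $\rKO(\RP^d)$ \cite{Ada}. In the three remaining cases we
use $\rKO^{-j}(\RP^d)=\rKO(\Sigma^j\RP^d)$.
\begin{itemize}
\item For $(d,j)=(2,4)$, the cells have dimensions five and six, so the group
vanishes.
\item For $(d,j)=(2,2)$, it is a quotient of $H^4(\Sigma^2\RP^2;\Z)=\Z_2$. It is
generated by $\rx(\beta\cdot\cx(\lambda-1))=\rx(\beta)(\lambda-1)$, where
$\beta$ is the Bott element, because $c_1(\cx\lambda)\ne0$.
\item For $(d,j)=(4,4)$, it is a quotient of $H^8(\Sigma^4\RP^4;\Z)=\Z_2$. Under
$KO^{-4}=KSp$ it contains $\HH\otimes(\lambda-1)$, which is nonzero because
$w_4(4\lambda)\ne0$.
\end{itemize}

Now put $M_j=\pi^{-1}(B_j)$ and $B_{-d}=\emptyset$. Suppose $x\in KO(M)$
vanishes on $M_{j-d}$. Then $x|_{M_j}$ comes from
$KO(M_j,M_{j-d})\cong KO^{-j}(\RP^d)$. By \eqref{eq:fibre}, it has the form
$\pi^*a+\lambda\pi^*b$ with $a,b\in KO(B_j)$. Extend $a$ and $b$ to $B$ and
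subtract. The result vanishes on $M_j$, and the lemma follows by induction.
\end{proof}

\subsection{Equivariant bundles in dimension seven}

\begin{lem}\label{lem:equivariant}
Let $G=S^3\times S^3$ act smoothly on a simply connected $7$-manifold $M$ with
$H_2(M;\Z)$ torsion-free and $H^4(M;\Z)$ finite. Then $K_G(M)\to K(M)$ is
surjective.
\end{lem}

\begin{proof}
By Poincaré duality, the odd cohomology of $M$ is torsion-free and concentrated
in degrees five and seven. So $K^1(M)$ is torsion-free. Also,
$H^{\mathrm{even}}(M;\Q)=\Q\oplus H^2(M;\Q)$.

The space $BG=\HP^\infty\times\HP^\infty$ has cells only in dimensions divisible
by four. Let $M_i$ be the part of the Borel construction $M_G$ over the
$4i$-skeleton, so that $M_0=M$. As $BG$ is $3$-connected, all classes in
$H^2(M;\Q)$ extend to $M_G$. By the Serre spectral sequence,
$H^{\mathrm{even}}(M_i;\Q)$ is generated by these extensions and by classes from
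$BG$. All of these extend to $M_{i+1}$. The Chern character now shows that the
cokernel of $K(M_{i+1})\to K(M_i)$ is torsion. But this cokernel embeds in
$K^1(M_{i+1},M_i)$, a sum of copies of $K^1(M)$. So it vanishes.

Thus $\varprojlim K(M_i)\to K(M)$ is surjective. By the completion theorem
\cite{AS}, the limit is the completion of $K_G(M)$ at the augmentation ideal
$I\subset R(G)$. The forgetful map kills $I\cdot K_G(M)$, so $K_G(M)$ and its
completion have the same image in $K(M)$.
\end{proof}

\section{Homogeneous spaces and bundles}

\subsection{Locally homogeneous spaces}

A closed locally homogeneous manifold of positive curvature has the form
$X/\Gamma$, where $X$ is simply connected and homogeneous and $\Gamma$ is a
finite group acting freely by isometries. We need the following form of the
classification.

\begin{prop}[\cite{WZ,Sha}]\label{prop:class}
Let $X$ be a simply connected homogeneous Riemannian manifold of positive
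curvature. Then one of the following holds.
\begin{enumerate}
\item[(i)] $X$ can be identified with a CROSS so that every isometry of $X$
preserves the symmetric metric.
\item[(ii)] $X=G/H$ is in the table below, and every isometry of $X$ normalizes
the image of $G$.
\end{enumerate}
\[
\begin{array}{llll}
X&G&H&\Delta:=N_G(H)/H\\ \hline
W^6&SU(3)&T^2&S_3\\
W^{12}&Sp(3)&Sp(1)^3&S_3\\
W^{24}&F_4&Spin(8)&S_3\\
B^7&Sp(2)&Sp(1)_{\max}&1\\
B^{13}&SU(5)&Sp(2)\cdot S^1&1\\
W^7_{k,l}&SU(3)&\{\diag(z^k,z^l,z^{-k-l})\}&S^1\ (k>l),\quad SO(3)\ (k=l)
\end{array}
\]
Here $k\ge l\ge1$ are coprime.
\end{prop}

Indeed, the identity component of the isometry group appears in Table A or B of
\cite{WZ}. In Table A, the image of $G$ is a characteristic subgroup of it. In
Table B, all elements of $N(H)/H$ and all outer automorphisms preserving $H$ are
realized by isometries of the symmetric metric.

\subsection{Representations and associated bundles}\label{sec:assoc}

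If a compact Lie group $L$ acts freely on a closed manifold $P$, then the
\emph{associated bundles} $P\times_LV$ define ring homomorphisms
\[
\alpha_O\colon RO(L)\to KO(P/L),\qquad \alpha\colon R(L)\to K(P/L),
\]
which commute with $\rx$ and $\cx$.

For the rest of this section, $G$ is compact and simply connected, and acts with
finite kernel on a simply connected space $X=G/H$. The finite group $\Gamma$
acts freely on $X$ and normalizes the image of $G$, and $M=X/\Gamma$. For each
$\gamma\in\Gamma$ there is a unique $\sigma_\gamma\in\Aut(G)$ with
$\gamma(gx)=\sigma_\gamma(g)\gamma(x)$. Let $L$ be the group of all maps
\[
G\to G,\quad g\mapsto\sigma_\gamma(g)a,\qquad
\text{where }\gamma\in\Gamma\text{ and }aH=\gamma(eH).
\]
These are isometries of the Killing metric, and the displayed map covers
$\gamma$. The right translations by $H$ form a normal subgroup of $L$ with
quotient $\Gamma$. Hence $L$ is compact, acts freely, and $M=G/L$.

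Let $\Gamma'\subset\Gamma$ be a subgroup with preimage $L'\subset L$, and let
$f\colon X/\Gamma'\to M$ be the covering. The direct image $f_!$ of vector
bundles satisfies
\begin{equation}\label{eq:transfer}
f_!(G\times_{L'}V)=G\times_L\Ind_{L'}^LV,\qquad f_!f^*x=x\cdot f_!(1).
\end{equation}
Moreover, $f_!(1)$ is the sum of the integer $[\Gamma:\Gamma']$ and a nilpotent
element.

\begin{lem}\label{lem:sylow}
Let $\Gamma'$ be a Sylow $p$-subgroup of $\Gamma$. If $\alpha_O$ is surjective
at $p$ for $X/\Gamma'$, then it is surjective at $p$ for $M$.
\end{lem}

\begin{proof}
Let $A\subset KO(M)_{(p)}$ be the localized image of $\alpha_O$. Then $f_!(1)$
is a unit of the ring $A$. By \eqref{eq:transfer}, $x\cdot f_!(1)\in A$ for every
$x$.
\end{proof}

\begin{lem}\label{lem:inverse}
If $\alpha_O\colon RO(L)\to KO(M)$ is surjective, then every real vector bundle
over $M$ is stably isomorphic to an associated bundle.
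\end{lem}

\begin{proof}
Let $V$ be a representation of $L$. Choose a representation $W$ of $G$ such that
$W|_H$ contains $V|_H$. Then $V$ is a direct summand of $\Ind_H^L(W|_H)$. The
bundle associated with the latter is the direct image of the trivial bundle
$G\times_HW$ under $f\colon X\to M$, so its pullback to $X$ is trivial. By
\eqref{eq:transfer}, the kernel of $f^*$ is torsion. Now apply
Lemma~\ref{lem:monoid}.
\end{proof}

\subsection{Complex bundles}

The case $\Gamma=1$ of the following result is \cite[Theorem~3.6]{GAZ}, whose
method we follow.

\begin{prop}\label{prop:complex}
Assume $\rank G-\rank H\le1$. Let $C$ be a compact connected Lie group with
torsion-free fundamental group, acting on $X$ with finite kernel and commuting
with $G$. If $\Gamma$ lies in the image of $G'=G\times C$, then
$\alpha\colon R(L)\to K(M)$ is surjective. Consequently, $\alpha_O$ is
surjective at every odd prime.
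\end{prop}

\begin{proof}
Write $X=G'/H'$. The group $H'$ is an extension of $C$ by $H$. So it is
connected and $\rank G'-\rank H'\le1$. By \cite[Corollary~3.10]{GAZ}, the
projective dimension of $R(H')$ over $R(G')$ is at most this difference of
ranks. Let $U\subset G'$ be the preimage of $\Gamma$. As $\pi_1(G')$ is
torsion-free, we have Hodgkin's spectral sequence \cite{Hod,McL}
\[
\operatorname{Tor}_*^{R(G')}(R(U),R(H'))\ \Longrightarrow\
K^*_{G'}(G'/U\times G'/H')=K^*_U(X).
\]
Only $\operatorname{Tor}_0$ and $\operatorname{Tor}_1$ can be nonzero. Hence the
external product $R(U\times H')\to K^0_U(X)$ is surjective.

The kernel $Z$ of the action of $G'$ on $X$ is a finite central subgroup
contained in $U\cap H'$. Both $R(U\times H')$ and $K_U(X)$ split according to
the characters of $Z$, embedded diagonally in $U\times H'$, and the map respects
the splitting. The summand of $K_U(X)$ for the trivial character is $K(M)$. Thus
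$K(M)$ is generated by the bundles $G'\times_{L'}V$, where $L'=(U\times H')/Z$
acts freely on $G'$ by left and right translations.

Finally, $G\times\{1\}$ meets every $L'$-orbit. An element of $L'$ that maps one
of its points into $G\times\{1\}$ preserves it, and acts on it as an element of
$L$. This identifies $L$ with the stabilizer of $G\times\{1\}$ in $L'$, and
$G'\times_{L'}V$ with $G\times_LV$. The last claim follows from $\rx\cx=2$.
\end{proof}

\section{Curvature on vector bundles}

\subsection{Associated and equivariant bundles}

Suppose that $P$ is closed and non-negatively curved, and that $L$ acts freely
by isometries. By O'Neill's formula, $P\times_LV$ has a complete metric of
non-negative curvature for every orthogonal representation $V$. In particular,
Theorem~\ref{thm:lochom} implies part (a) of the Main Theorem. Our second source
of metrics is due to Grove and Ziller.

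\begin{prop}[\cite{GZ00}]\label{prop:GZ}
Let a compact Lie group $G$ act on a closed manifold $B$ with cohomogeneity one
and two singular orbits of codimension two. Let $Q\to B$ be a principal
$N$-bundle, $N$ compact, to which the action lifts so as to commute with $N$.
Then $Q\times_{N'}V$ has a complete metric of non-negative curvature, for every
closed subgroup $N'\subset N$ and every orthogonal representation $V$ of $N'$.
In particular, this holds for every $G$-vector bundle over $B$.
\end{prop}

Indeed, $G\times N$ acts on $Q$ with cohomogeneity one and singular orbits of
codimension two. So $Q$ has an invariant non-negatively curved metric by
\cite[Theorem~E]{GZ00}.

\subsection{Vector bundles over homotopy equivalent spaces}

The next result is a small variation on \cite[Proposition~1.3]{GAZ}. The
underlying idea goes back to Mazur \cite{Maz}.

\begin{prop}\label{prop:homotopy}
If the SCSQ has a positive answer over $M$, then it has a positive answer over
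every closed manifold $M'$ homotopy equivalent to $M$.
\end{prop}

\begin{proof}
We use \cite[Theorem~10.1.6]{TW}: if two vector bundles over closed
$n$-manifolds have the same rank $l>n$, $l\ge3$, then every tangential homotopy
equivalence between their total spaces is homotopic to a diffeomorphism.

Let $f\colon M'\to M$ be a homotopy equivalence and $E'$ a bundle over $M'$. As
$f^*$ is an isomorphism on $KO$, there is a bundle $E$ over $M$ such that
$f^*(TM\oplus E)$ and $TM'\oplus E'$ are stably equivalent. After adding trivial
bundles, we may assume that $E$ and $E'$ have the same large rank and that $E$
is non-negatively curved. The composite $E'\to M'\to M\to E$ is a tangential
homotopy equivalence. So $E'$ is diffeomorphic to $E$.
\end{proof}

\section{The positive cases}

We use Theorem~\ref{thm:baz} here. Its proof in Section~\ref{sec:baz} is
independent of this section.

\begin{proof}[Proof of Theorem~\ref{thm:lochom}]
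Write $M=X/\Gamma$. If $X$ is even-dimensional and $\Gamma=1$, then every bundle
is stably homogeneous by \cite{Gon} and \cite[Propositions 3.12 and 5.3]{GAZ}.
In the remaining cases, Propositions \ref{prop:even} and \ref{prop:odd} below
provide a presentation as in Section~\ref{sec:assoc} with $\alpha_O$ surjective.
Lemma~\ref{lem:inverse} then applies.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) follows from Theorem~\ref{thm:lochom}. Part (c) follows from
Theorem~\ref{thm:baz}, Proposition~\ref{prop:E6} and \cite[Theorem~C]{GAZopen}.

By the classification of Verdiani and Grove--Wilking--Ziller \cite{Ver,GWZ}, a
manifold as in (b) is diffeomorphic to a CROSS, to $B^7$, to a positively curved
Eschenburg or Bazaikin space, or to one of the $7$-manifolds $P_k$, $Q_k$, $R$.
These last are covered by Proposition~\ref{prop:PQR}, and the others by (a) and
(c). The continuation of the theorem follows from
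Proposition~\ref{prop:homotopy}.
\end{proof}

We shall use the following observation several times. An outer involution of
$SU(n)$ is induced by an antiunitary map $J$ of $\C^n$ with scalar square, and
then $J^2=\pm1$. For odd $n$, necessarily $J^2=1$. Therefore:
\begin{equation}\label{eq:real}
\text{for odd $n\ge3$, all outer involutions of $SU(n)$ are conjugate.}
\end{equation}

\subsection{Quotients of even dimension}

\begin{prop}\label{prop:even}
Let $M=X/\Gamma$ be locally homogeneous, positively curved and of even
dimension, with $\Gamma\neq1$. Then $\alpha_O$ is surjective for a suitable
choice of $G$.
\end{prop}

\begin{proof}
By Synge's theorem, $\Gamma=\{1,\gamma\}$. We go through
Proposition~\ref{prop:class}.

If $X$ is a sphere, then $M=\RP^n$, and $KO(M)$ is generated by $1$ and the line
bundle coming from $\Gamma$ \cite{Ada}. The spaces $\HP^n$ with $n\ge2$ and
$\OP^2$ do not occur, since they have connected isometry groups and nonzero
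Euler characteristic.

If $X=\CP^n$, then $\gamma$ is induced by an antiunitary map with square $-1$,
as all other involutions have fixed points. So $n=2m+1$ and
$M=S(\HH^{m+1})/N$, where $N$ is the normalizer of a circle in $Sp(1)$. Take
$G=Sp(m+1)$. Then $L=Sp(m)\times N$, and Lemma~\ref{lem:linear}(i) applies.

Let $X$ be a Wallach flag manifold. It is the space of triples $(p_1,p_2,p_3)$
of mutually orthogonal points in the corresponding projective plane $B$ of
dimension $2d$. The normalizer of $G$ is $\operatorname{Isom}(B)\times S_3$.
Write $\gamma=(a,w)$, with $a^2=1$ and $w^2=1$.

Suppose $w=1$. If $a$ lies in the identity component, then $\gamma$ has a fixed
point because $\chi(X)=6$. Otherwise $B=\CP^2$, and $a$ fixes a triple by
\eqref{eq:real}. So $w\ne1$, and we may assume that $w$ exchanges $p_1$ and
$p_2$.

The fibre of $X\to B$, $(p_1,p_2,p_3)\mapsto p_3$, over a point $p$ is the polar
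line $p^\perp\cong\Sph^d$, and $w$ acts on it antipodally. If $a(p)=p$, then
$\gamma$ is a free isometric involution of this sphere, hence antipodal too. So
$a$ fixes $p^\perp$ pointwise whenever it fixes $p$. As $\chi(B)=3$ is odd, $a$
does fix some point $p$. Applying the same reasoning to all points of $p^\perp$,
we see that $a$ fixes every line through $p$ pointwise. Thus $a=1$.

Hence $M=X/\langle w\rangle$ is a homogeneous $\RP^d$-bundle over $B$, and the
line bundle $\lambda$ coming from $\Gamma$ is tautological on the fibres. The
group $KO(B)$ is generated by $G$-homogeneous bundles
\cite[Propositions 3.12 and 5.3]{GAZ}. Their pullbacks to $M$ are associated
bundles, and Lemma~\ref{lem:proj} completes the proof.
\end{proof}

\subsection{Quotients of odd dimension}

For an odd-dimensional sphere $\Sph^n$ we take $G=Spin(n+1)$. A free action by
isometries lies in $SO(n+1)$. For $X=B^7$, $B^{13}$ or $W^7_{k,l}$, let $\Nor$
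be the normalizer of $G$ in the diffeomorphism group of $X$. Call an element of
$\Nor$ \emph{inner} or \emph{outer} according to the automorphism of $G$ that it
induces. The inner elements form the subgroup $G\cdot\Delta$, where
$\Delta=N_G(H)/H$ acts by right translations. For $B^7$, we have $\Nor=SO(5)$.
In the other two cases $G\cdot\Delta$ has index two, and complex conjugation
$\kappa$ is an outer element that fixes the base point.

Proposition~\ref{prop:complex} applies to all sphere quotients with $C=1$. It
also applies to all inner groups $\Gamma$, with $C$ equal to $1$, $S^1$ or
$SU(2)$. Below, the Klein four-group counts as dihedral.

\begin{lem}\label{lem:groups}
Let $\Gamma\subset\Nor$ be a finite $2$-group acting freely on $X$.
\begin{enumerate}
\item[(i)] If $X=B^{13}$, then $\Gamma=1$.
\item[(ii)] If $X=B^7$ or $W^7_{k,l}$, then $\Gamma$ is cyclic, generalized
quaternion or dihedral. If $\Gamma$ is not inner, then $X=W^7_{1,1}$ and
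$\Gamma$ is cyclic.
\end{enumerate}
\end{lem}

\begin{proof}
For $B^{13}$, we have $\Nor=\Aut(SU(5))$. By \eqref{eq:real}, an outer
involution is conjugate to $\kappa$. An inner involution is represented by an
involution in $SU(5)$, since the centre has odd order. It has the eigenvalue
$-1$ two or four times, and so is conjugate into $Sp(2)$. Thus every involution
has a fixed point.

For $B^7=SO(5)/SO(3)$, the involutions in $SO(3)$ have the eigenvalue $-1$
exactly twice. Every subgroup $\Z_2^2\subset SO(5)$ is diagonalizable and
contains such an element. So $\Gamma$ contains no $\Z_2^2$, and is therefore
cyclic or generalized quaternion.

Now let $X=W^7_{k,l}$, and let $T\subset SU(3)$ be the diagonal torus.

\emph{Step 1: an inner involution $\gamma\notin\Delta$ has a fixed point.}
Write $\gamma(xH)=gxnH$ with $n\in N_G(H)$ and $g$ not central. Then $g^2$ is
central. Moving a central factor from $g$ to $n$, we may assume $g^2=1$, and
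hence $n^2\in H$. After conjugating by $\Delta$, we may assume $n\in T$. Since
$T\cong H\times S^1$, the coset $nH$ contains an element $t$ of order exactly
two. All involutions in $SU(3)$ are conjugate, so $g=xtx^{-1}$ for some $x$.
Then $\gamma(xH)=xtnH=xH$.

\emph{Step 2: the case $\Delta=S^1$.}
Here $N_G(H)=T$. Suppose that $\tau\in\Gamma$ is outer, say
$\tau(xH)=A\bar xnH$ with $A\in SU(3)$ and $n\in T$. Then $\tau^2$ is left
translation by $A\bar A$. By Step 1, no left translation of even order generates
a free action. So $\tau^2=1$, and $v\mapsto A\bar v$ is a real structure on
$\C^3$. Hence $A\bar x=xt$ for some $x\in SU(3)$ and $t\in T$. If $s\in T$
satisfies $s^2=tn$, then $\tau$ fixes $xsH$, a contradiction. So $\Gamma$ is
inner. By Step 1 it has at most one involution, so it is cyclic or generalized
quaternion.

\emph{Step 3: the case $\Delta=SO(3)$.}
As $\Delta$ has trivial centre and no outer automorphisms,
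$\Nor\cong\Aut(G)\times\Delta$. The element $\kappa$ acts nontrivially on
$\Delta=PU(2)$, so its second component has order two. By \eqref{eq:real}, every
involution $(a,\delta)$ with $a$ outer and $\delta\ne1$ is conjugate to
$\kappa$, and so has a fixed point. Together with Step 1, this shows that each
involution in $\Gamma$ is of type $(1,\delta)$, or of type $(a,1)$ with $a$
outer. The two types cannot both occur, since their product would have a fixed
point.

If the second type occurs, then the inner subgroup of $\Gamma$ has no
involution, so $|\Gamma|=2$. Otherwise the projection $\Gamma\to SO(3)$ is
injective, and $\Gamma$ is cyclic or dihedral. A dihedral $\Gamma$ is generated
by involutions, so it lies in $\Delta$ and is inner.
\end{proof}

\begin{lem}\label{lem:seven}
Let $X=B^7$ or $W^7_{k,l}$, and let $\Gamma$ be a $2$-group acting freely by
isometries of a positively curved homogeneous metric. Then $\alpha_O$ is
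surjective at two for $M=X/\Gamma$.
\end{lem}

\begin{proof}
All real line bundles on $M$ come from characters of $\Gamma$. So it suffices to
prove two statements:
\begin{enumerate}
\item every class in $H^2(M;\Z_2)$ is $w_2$ of an orientable associated bundle;
\item $F^4$ lies in the image of $\alpha_O$ after localization at two.
\end{enumerate}

(1) As $G$ is $2$-connected, $H^2(M;\Z_2)=H^2(BL;\Z_2)$. Consider the exact
sequence
\[
H^2(\Gamma;\Z_2)\to H^2(BL;\Z_2)\to H^2(BH;\Z_2).
\]
For the groups in Lemma~\ref{lem:groups}, the first term is spanned by the
classes $w_2$ of orientable representations. For cyclic and generalized
quaternion groups this holds because $H^3(\Gamma;\Z)=0$, so that every class is
the reduction of the Chern class of a character. For dihedral groups it holds
because $H^*(\Gamma;\Z_2)$ is generated by classes of degree one and by $w_2$ of
the planar representation \cite[Ch.~IV]{AM}. If $X=B^7$, the last term vanishes
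and we are done.

So let $H=S^1$, and suppose that some class in $H^2(BL;\Z_2)$ restricts
nontrivially to $BH$. It defines a central extension of $L$ by $\Z_2$ in which
the preimage of $H$ is a circle. Hence the class of the extension
$S^1\to L\to\Gamma$ in $H^2(\Gamma;S^1)$ is divisible by two. But this group has
order at most two. If $\Gamma$ is inner, it acts trivially on $S^1$, and the
group is the Schur multiplier of a cyclic, generalized quaternion or dihedral
group. Otherwise $\Gamma$ is cyclic with a generator acting by inversion, and
the group is $\{\pm1\}$. Thus $L\cong S^1\rtimes\Gamma$, and the standard
representation of $S^1$ extends to a homomorphism $\rho\colon L\to O(2)$. The
class $w_2(\rho\oplus\det\rho)$ restricts to the generator of $H^2(BH;\Z_2)$.
This proves (1).

(2) By Synge's theorem, $M$ is orientable. If $\Gamma$ is inner, then (2)
follows from Lemma~\ref{lem:low} and Proposition~\ref{prop:complex}. Otherwise
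$X=W^7_{1,1}$ and $\Gamma$ is cyclic. We have $H^1(X;\Z)=H^3(X;\Z)=0$ and
$H^4(X;\Z)=\Z_3$. A generator of $\Gamma$ acts on $H^2(X;\Z)=\Z$ by $-1$, so
$H^2(\Gamma;H^2(X;\Z))=0$. By the Serre spectral sequence of
$X\to M\to B\Gamma$, the map $H^4(\Gamma;\Z)\to H^4(M;\Z)$ is surjective at two.
Its image is generated by $c_1(\Lambda)^2$, where $\Lambda$ comes from a
faithful character of $\Gamma$. So $\rx((\Lambda-1)^2)$ generates $F^4_{(2)}$.
\end{proof}

\begin{prop}\label{prop:odd}
Let $M=X/\Gamma$ be locally homogeneous, positively curved and of odd dimension.
Then $\alpha_O$ is surjective.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:sylow}, we may fix a prime $p$, assume that $\Gamma$ is a
$p$-group, and prove surjectivity at $p$. If $p$ is odd, then either $X$ is a
sphere or $\Gamma$ is inner, so Proposition~\ref{prop:complex} applies.

Let $p=2$. For spheres, use Lemma~\ref{lem:sphere} if $\Gamma=1$, and
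Lemma~\ref{lem:linear}(ii) otherwise. For $B^7$ and $W^7_{k,l}$, use
Lemma~\ref{lem:seven}. For $B^{13}$, use Lemma~\ref{lem:groups}(i) and
Theorem~\ref{thm:baz}.
\end{proof}

\subsection{Cohomogeneity one manifolds of dimension seven}

\begin{prop}\label{prop:PQR}
The SCSQ has a positive answer over the manifolds $P_k$, $Q_k$ and $R$ of
\cite{GWZ}.
\end{prop}

\begin{proof}
We use the following facts from \cite{GWZ}. These manifolds are simply
connected, and $G=S^3\times S^3$ acts on them with cohomogeneity one and
singular orbits of codimension two. The manifold $P_k$ is $2$-connected with
$\pi_3=\Z_k$. The manifolds $Q_k$ and $R$ have the cohomology of positively
curved Eschenburg spaces. In all cases, therefore, $H_2$ is torsion-free and
$H^4$ is finite.

By Lemmas \ref{lem:low} and \ref{lem:equivariant}, real $G$-vector bundles
generate $KO(M)$. Since $\rKO(M)$ is finite, Lemma~\ref{lem:monoid} shows that
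every real vector bundle is stably isomorphic to a $G$-vector bundle. Now apply
Proposition~\ref{prop:GZ}.
\end{proof}

\subsection{The six-dimensional Eschenburg space}

Let $U(2)$ act on $SU(3)$ by
\[
A\cdot g=\diag(A,\det A)\;g\;\diag(1,1,(\det A)^{-2}).
\]
Eschenburg's inhomogeneous flag manifold $E^6$ is the quotient by the diagonal
torus $T^2\subset U(2)$ \cite{Esc}.

\begin{prop}\label{prop:E6}
The SCSQ has a positive answer over $E^6$.
\end{prop}

\begin{proof}
The subgroup $SU(2)$ acts freely, and the third row identifies the quotient with
$\Sph^5$. The circle $U(2)/SU(2)$ acts on this sphere with weights $(1,1,-1)$,
which is equivalent to the Hopf action. So $SU(3)$ is the unitary frame bundle
of a rank two bundle $F\to\CP^2$ whose first Chern class is a generator, and
$E^6$ is its projectivization $\pi\colon P(F)\to\CP^2$.

Let $G=SU(2)$ act on $\CP^2$ through $SO(3)\subset SU(3)$. This action has
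cohomogeneity one, with singular orbits of codimension two. By
\cite[Theorem~C]{GZ11}, it lifts to every principal $SO(3)$-bundle with
$w_2\neq0$, and hence to the one associated with $F$. It also lifts to the
circle bundle of $\det F$. The frame bundle of $F$ is a double cover of the
fibre product of these two bundles, and $G$ is simply connected. So $F$ is a
$G$-vector bundle.

Let $\Lambda$ be the tautological line bundle on $P(F)$. Let $\mathcal C$ be the
family of finite sums of bundles $\pi^*F_j\otimes\Lambda^j$, where $j\in\Z$ and
$F_j$ is a complex $G$-vector bundle over $\CP^2$. Such a sum has the form
$Q\times_{T^2\times\prod U(n_j)}V$, where $Q$ is the fibre product of the frame
bundles of $F$ and of the $F_j$. By Proposition~\ref{prop:GZ}, it is
non-negatively curved.

The family $\mathcal C$ is closed under sums, tensor products and duals. It
generates $K(E^6)$ by the projective bundle theorem, because $K(\CP^2)$ is
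generated by powers of the Hopf bundle, which are $G$-bundles. Every $G$-vector
bundle has a $G$-complement in a trivial bundle \cite[Proposition~2.4]{Seg}.
Together with
\[
\Lambda\oplus(\pi^*\det F\otimes\Lambda^{-1})\cong\pi^*F,
\]
this shows that each $\pi^*F_j$ and $\Lambda^{\pm1}$ has a stable inverse in
$\mathcal C$. This property passes to sums and tensor products. So every complex
bundle is stably isomorphic to a member of $\mathcal C$. Finally, $E^6$ is
simply connected with torsion-free homology, so Lemma~\ref{lem:low} gives the
result for real bundles.
\end{proof}

\section{The 13-dimensional Berger and Bazaikin manifolds}\label{sec:baz}

In this section we prove Theorem~\ref{thm:baz}. Let $q=(q_1,\dots,q_5)$ be odd
integers with $\gcd(q_i+q_j,q_k+q_l)=2$ for all distinct $i,j,k,l$, and put
$t=\sum q_i$. The group $L=(Sp(2)\times S^1)/\{\pm(I,1)\}$ acts freely on
$SU(5)$ by
\[
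(A,z)\cdot g=\diag(z^{q_1},\dots,z^{q_5})\;g\;\diag(A,z^t)^{-1}.
\]
The quotient is the Bazaikin space $B=B_q$ \cite{Baz}. Its standard metric is
positively curved exactly when the sums $q_i+q_j$, $i<j$, all have the same sign
(see \cite{FZ}). For $q=(1,\dots,1)$, the action is by right translations and
$B=B^{13}$.

\subsection{Representations and cohomology}

We need three associated bundles:
\begin{itemize}
\item the complex line bundle $\Lambda$, from $(A,z)\mapsto z^2$;
\item the complex bundle $W$ of rank four, from $(A,z)\mapsto zA$;
\item the real bundle $V$ of rank five, from $L\to Sp(2)/\{\pm I\}=SO(5)$.
\end{itemize}
Put $Y=SU(5)/Sp(2)$ and $x=c_1(\Lambda)$. Then $\pi\colon Y\to B$ is the circle
bundle of $\Lambda$. By \cite[Proposition~2.1]{FZ}, the nonzero integral
cohomology groups of $B$ are
\[
H^0\cong H^2\cong H^4\cong H^9\cong H^{11}\cong H^{13}\cong\Z,\qquad
H^6\cong H^8\cong\Z_s,
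\]
where $s$ is odd. The class $x^i$ generates $H^{2i}$ for $i\le4$.

\subsection{A bundle pulled back from the nine-sphere}

\begin{lem}\label{lem:key}
The bundle $\pi^*V$ over $Y$ is not stably trivial.
\end{lem}

\begin{proof}
Let $SU(4)=Spin(6)$ act on $\R^6$, and consider the bundle
\[
\xi=SU(5)\times_{SU(4)}\R^6\longrightarrow SU(5)/SU(4)=\Sph^9 .
\]
We first show that $\xi$ represents the nonzero element of $\rKO(\Sph^9)$. Lift
$SU(5)$ to $Spin(10)$, so that $SU(4)\subset Spin(8)\subset Spin(9)$. The
complexified spin representation of $Spin(9)$ restricts to $SU(4)$ as the full
exterior algebra of $\C^4$. So the real spin representation restricts to
\[
\R^2\oplus\rx(\C^4)\oplus\R^6 .
\]
The bundle $SU(5)\times_{SU(4)}\C^4$ is the complement of a trivial line in the
trivial bundle $\C^5$, so it is stably trivial. Hence $\xi$ is stably equivalent
to the spinor bundle, which is stably nontrivial by Lemma~\ref{lem:sphere}.

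The stabilizer of a unit vector in $\R^6$ is $Spin(5)=Sp(2)$. So
$\rho\colon Y\to\Sph^9$ is the sphere bundle of $\xi$, and
$\rho^*\xi\cong\pi^*V\oplus\R$. The mapping cone of $\rho$ is the Thom space
$\operatorname{Th}(\xi)\simeq\Sph^6\cup e^{15}$. Since $\rKO(\Sph^6)$ and
$\rKO(\Sph^{15})$ vanish, so does $\rKO(\operatorname{Th}(\xi))$. Thus
$\rho^*\colon KO(\Sph^9)\to KO(Y)$ is injective, and the lemma follows.
\end{proof}

\subsection{Surjectivity of $\alpha_O$}

\begin{prop}\label{prop:surj}
For every Bazaikin space, $KO(B)$ is generated as a group by $1$, $V$ and the
classes $\rx((\Lambda-1)^i)$ with $i=1,2,4$. In particular,
$\alpha_O\colon RO(L)\to KO(B)$ is surjective.
\end{prop}

\begin{proof}
For $p>0$, the nonzero groups $H^p(B;KO^{-p}(pt))$ are at most
\[
H^2(B;\Z_2)=\Z_2,\quad H^4(B;\Z)=\Z,\quad H^8(B;\Z)=\Z_s,\quad
H^9(B;\Z_2)=\Z_2 .
\]
The classes $\rx((\Lambda-1)^i)$ with $i=1,2,4$ represent $x\bmod2$, $x^2$ and
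$2x^4$. As $s$ is odd, these generate the first three groups. If $A$ denotes the
subgroup spanned by the three classes, then
\[
\rKO(B)=A+F^9,\qquad |F^9|\le2 .
\]
Write $V-5=a+w$ with $a\in A$ and $w\in F^9$. As $\pi^*\Lambda$ is trivial,
$\pi^*a=0$. By Lemma~\ref{lem:key}, $\pi^*w\ne0$. So $w=V-5-a$ generates $F^9$.
\end{proof}

\begin{rem}\label{rem:error}
In \cite[Proposition~6.9]{GAZ}, the image of $\alpha_O$ for $B^{13}$ is claimed
to be the subring $S$ generated by $\rx(\Lambda-1)$. All elements of $S$ pull
back to integers in $KO(Y)$, so $V\notin S$ by Lemma~\ref{lem:key}. The proof
given there writes $\alpha_O(\lambda^2u)=\lambda^2(\alpha_{Sp}u)$, where $u$ is
the standard quaternionic representation of $Sp(2)$. However, $(-I,-1)$ acts on
$u$ by $-1$. So $u$ is not a representation of $Sp(2)\cdot S^1$, and
$\alpha_{Sp}u$ is undefined. The representation $\lambda^2u$ does descend, and
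it yields $V\oplus\R$.

The tangent bundle of $B^{13}$ is another homogeneous bundle outside $S$: its
pullback to $Y$ is stably equivalent to $TY$, and hence to $\rho^*\xi$. For the
stable parallelizability of spaces such as $Y$, compare \cite{SW}.
\end{rem}

\subsection{Pontryagin classes and inverses}

\begin{proof}[Proof of Theorem~\ref{thm:baz}]
By Proposition~\ref{prop:surj}, it remains to check the last hypothesis of
Lemma~\ref{lem:monoid} for associated bundles. The first Pontryagin class gives
an isomorphism $\rKO(B)\otimes\Q\cong\Q x^2$. So it suffices to find associated
bundles with first Pontryagin classes of both signs. Then for any associated
$E$, some sum $mE\oplus E''$ with $m\geq1$ and $E''$ associated has $p_1=0$
rationally, and $E'=(m-1)E\oplus E''$ is as required.

We have $p_1(\rx\Lambda)=x^2$. For the other sign, note that the map
$(g,v)\mapsto(g,gv)$ of $SU(5)\times\C^5$ intertwines the representations
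$z\diag(A,z^t)$ and $z\diag(z^{q_1},\dots,z^{q_5})$ of $L$. It induces an
isomorphism
\[
W\oplus\Lambda^{(t+1)/2}\cong\bigoplus_{i=1}^5\Lambda^{(q_i+1)/2}.
\]
With $\sigma_2=\sum_{i<j}q_iq_j$, we obtain
\[
p_1(\rx W)=\tfrac14\Bigl(\sum_i(q_i+1)^2-(t+1)^2\Bigr)x^2
=\Bigl(1-\frac{\sigma_2}{2}\Bigr)x^2 .
\]
Now $6\sigma_2$ is the sum of the fifteen products $(q_i+q_j)(q_k+q_l)$, taken
over the unordered pairs of disjoint sets $\{i,j\}$, $\{k,l\}$. If $B$ is
positively curved, the two factors are even, nonzero and of the same sign, so
each product is at least four. Hence $\sigma_2\ge10$, and $p_1(\rx W)$ is a
negative multiple of $x^2$.
\end{proof}

\end{document}
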